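\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{parskip}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newenvironment{rem}{{\bf Remark}.}{\hfill$\blacksquare$}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\twome}{2^{\omega}}
\newcommand{\dbra}[1]{\llbracket #1\rrbracket}
\newcommand{\wcov}{\mathrm{wcov}}
\newcommand{\Myc}{\mathsf{Myc}}
\newcommand{\RCA}{\mathsf{RCA}_0}

\title{Perfect sets and mutual randomness}
\author{Claude}
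\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For each $n$, a perfect set whose $n$-tuples are random can be added, by forcing or as an oracle,
without producing a perfect set whose $(n+1)$-tuples are random.
This answers a question of Brendle from 1994 and splits Mycielski's theorem for measure
into a strict hierarchy, in set theory and in reverse mathematics.
\end{abstract}

\section{Introduction}
Given a null subset of $(\twome)^n$ for each $n$, a theorem of Mycielski \cite{Myc} provides a perfect set
whose tuples of distinct members avoid all of them. In other words, there are perfect sets of
{\em mutually random} reals. Such sets are harder to obtain than single random reals.
Cicho\'n showed that random forcing adds no perfect set of random reals (see \cite{BJ}),
and a Martin-L\"of random real computes no perfect incompressible tree unless it computes the halting problem \cite{BZ}.

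Category behaves differently, as one Cohen real already gives a perfect set of mutually Cohen reals.
For measure there could be a second obstacle, between the randomness of the members of a perfect set
and their randomness relative to each other. In 1994 Brendle \cite[Question 2.8]{Br} asked:
\begin{quote}
If an extension of a model $V$ of ZFC contains a perfect set of random reals over $V$,
must it contain a perfect set of mutually random reals over $V$?
\end{quote}
Drucker \cite{Dr} met this problem again in his work on perfect set theorems for $\Sigma^1_2$ equivalence
relations, and to our knowledge it has remained open. We show that the answer is negative, and that
each further dimension brings a new obstacle, with respect to
\begin{itemize}
\item generic extensions and cardinal invariants
\item Turing reducibility
\item $\omega$-models of second order arithmetic.
\end{itemize}

\subsection{Our contribution}\label{sec:contr}
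Perfect sets and trees are assumed to be nonempty, and perfect trees have no deadends. A perfect set $S\subseteq\twome$ is
\begin{itemize}
\item {\em $n$-wise random over $V$} if no $n$-tuple of distinct members of $S$ lies in a null Borel set coded in $V$
\item {\em mutually random over $V$} if it is $n$-wise random over $V$ for all $n$
\item {\em $n$-wise Martin-L\"of random} if each $n$-tuple of distinct members of $S$ is Martin-L\"of random.
\end{itemize}
We apply the same terms to a tree $T$ through its set of paths $[T]$.
Brendle's question is answered by the case $n=1$ of:

\begin{thm}\label{thm:ext}
For each $n\geq 1$, every model $V$ of ZFC has a ccc extension in which some perfect set is $n$-wise random over $V$
but none is $(n+1)$-wise random over $V$. In fact, every product of $n+1$ perfect sets in the extension meets a null set coded in $V$.
\end{thm}

The obstacle persists when such sets are added repeatedly. Let $\wcov_n$ be the least size of a family of
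null subsets of $(\twome)^n$ whose union contains an $n$-tuple of distinct members of each perfect set.
These cardinals are uncountable and nonincreasing in $n$, and $\wcov_1$ is the weak covering number of \cite{BrJ}.

\begin{thm}\label{thm:card}
Assume CH and let $n\geq 1$. For each regular uncountable $\kappa$ there is a ccc extension in which
$\wcov_{n+1}=\aleph_1$ and $\wcov_n\geq\kappa$.
\end{thm}

The effective counterpart of Theorem \ref{thm:ext} also holds:

\begin{thm}\label{thm:deg}
For each $n\geq 1$ there is an $n$-wise Martin-L\"of random perfect tree which computes no
$(n+1)$-wise Martin-L\"of random perfect tree.
\end{thm}

In second order arithmetic, a {\em test of dimension $n$} is a sequence of open sets $V_j\subseteq(\twome)^n$
of measure at most $2^{-j}$. Let $\Myc_n$ assert that for each such test there is a perfect tree with no $n$-tuple of
distinct paths in $\bigcap_j V_j$. Let $\Myc$ assert that, given a sequence of tests, one of each dimension,
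a single perfect tree works for all of them.

\begin{thm}\label{thm:rm}
For each $n\geq 1$ there is an $\omega$-model of $\RCA+\Myc_n+\neg\Myc_{n+1}$.
There is also an $\omega$-model of $\RCA+\neg\Myc$ in which every $\Myc_n$ holds.
\end{thm}

Our starting point is the compression argument of Barmpalias and Zhang \cite{BZ}.
They compress each string that is output by too many oracles, which ejects those oracles from a closed class.
Counting then shows that, with high probability, a surviving oracle accounts for boundedly many incompressible
strings of a given length. We apply this idea to the $n$-tuples of paths of a generic tree.
After a small measure of tuples is ejected, each remaining tuple protects boundedly many points of $(\twome)^{n+1}$ from
compression (\S\ref{sec:pres}), and counting shows that the protected points contain no product of $n+1$ perfect sets
(\S\ref{sec:trees}). The new difficulty is that many tuples may jointly protect a point which none of them
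protects alone. We control this interaction with exchangeable arrays (\S\ref{sec:arrays}).

\subsection{Relevant literature}
Bartoszy\'nski and Judah \cite{BJ} obtained a perfect set of random reals from a dominating real followed by a random real,
and Brendle \cite{Br} showed that this gives a mutually random perfect set.
Brendle and Judah \cite{BrJ} added a perfect set of random reals without adding a dominating real.
Their forcing is equivalent to $\PP_1$ below, so we also settle whether it adds a mutually random perfect set,
a case singled out in \cite{Br}. Our $\PP_n$ is a version of the forcing in \cite[2.6]{Br} with constraints of arity $n$.
The earlier negative results, for the product of two random algebras \cite{BrJ} and for a Hechler real over a random real \cite{BJS},
concern extensions with no perfect set of random reals at all.

Hirschfeldt, Jockusch and Schupp \cite{HJS} studied Mycielski's theorem in computability theory and reverse mathematics,
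and showed that the halting problem computes a perfect tree which is $n$-wise Martin-L\"of random for all $n$.
Chong, Li, Wang and Yang \cite{CLWY} considered the principle $\mathsf P$, that each tree of positive measure has a perfect subtree.
By \cite{BW}, a perfect tree of $A$-random paths computes a perfect subtree of each $A$-computable tree of positive measure.
So our models satisfy $\mathsf P$, and $\mathsf P$ does not imply $\Myc_2$.
The separations in \cite{BW,BZgrowth} distinguish trees of random reals by their size, while ours distinguish them by the
independence of their paths.

Several tools come from elsewhere. Lemma \ref{lem:rep} is a relative form of the Aldous--Hoover theorem \cite{Ald,Hoo},
proved by the usual conditional independence argument \cite{Kal}. The use of density points in Lemma \ref{lem:section}
follows the proof of hypergraph removal by Elek and Szegedy \cite{ES}. Limits of forcing conditions go back to
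Miller \cite{Mil} and Shelah \cite{She}. Our iterations follow the preservation schemes of Judah and Shelah \cite{JS}
for forcing, and of Patey \cite{Pat} for $\omega$-models.

\section{Generic trees and thin sets}\label{sec:trees}
We introduce the forcing behind all four theorems and bound the sets that $n$-tuples of generic paths can cover.
Fix $1\leq n<N$ and let $E:=(\twome)^N$. We write $\mu$ for the uniform measure on each power of $\twome$,
$\dbra{\sigma}$ for the set of reals extending $\sigma$, and $[k]$ for $\{1,\dots,k\}$.
The subtuple of $x$ with indices in $I$, in increasing order, is $x_I$. Also:
\begin{itemize}
\item an {\em $L$-cube} is a product of $N$ sets $\dbra{\sigma}$ with $|\sigma|=L$
\item $K^{(L)}$ is the union of the $L$-cubes that meet $K\subseteq E$
\item a {\em box} is a product of $N$ perfect sets
\item $K\subseteq E$ is {\em thin} if it is closed and contains no box.
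\end{itemize}
The intersection of a box and a cube is empty or a box. So by the Baire category theorem,
\begin{equation}\label{eq:baire}
\textrm{a closed set which is a countable union of thin sets is thin.}
\end{equation}
A {\em stem} is a set $F$ of $h\geq n$ strings of the same length. If these are $\sigma_1<\dots<\sigma_h$ in lexicographic order,
let $\dbra{F}:=\dbra{\sigma_1}\times\dots\times\dbra{\sigma_h}$. The subtuples of members of $\dbra{F}$,
including the empty one, are called {\em $F$-transversal}. A stem $F'$ {\em extends} $F$ if $F$ is the set of prefixes,
of some fixed length, of the strings in $F'$.

\begin{defi}
Let $p=(F,B)$, where $F$ is a stem and $B$ is a closed set of $F$-transversal $n$-tuples.
\begin{itemize}
\item A tuple of reals {\em obeys} $p$ if its $F$-transversal subtuples of length $n$ are all in $B$.
\item The {\em weight} of $p$ is the probability that a uniformly chosen member of $\dbra{F}$ obeys $p$.
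\end{itemize}
The conditions of $\PP_n$ are the pairs of positive weight. We let $(F',B')\leq p$ if $F'$ extends $F$ and each member of $B'$ obeys $p$.
\end{defi}

Suppose that $F'$ extends the stems of finitely many conditions, and the members of $\dbra{F'}$ which obey all of them have positive measure.
Then $F'$, with the $F'$-transversal $n$-tuples that obey all of them, is a common extension. We call it their {\em restriction to $F'$}.

Given a filter $G$, let $T$ be the tree of prefixes of the strings in its stems, and let $T^F$ be the set of
$F$-transversal $n$-tuples of paths of $T$. Outside \S\ref{sec:sets}, we say that $p$ {\em forces} a property if there are countably
many dense sets such that every filter which contains $p$ and meets them has the property.
The filter may lie in the ground model or in an extension, where Borel sets are interpreted by their codes.

\begin{lem}\label{lem:basic}
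Let $\epsilon>0$ and let $\mathcal N\subseteq(\twome)^n$ be a null Borel set.
\begin{enumerate}[(i)]
\item The conditions of weight $>1-\epsilon$ are dense, and $\PP_n$ is ccc.
\item Each $(F,B)$ forces that $T$ is perfect and $T^F\subseteq B$.
\item Each condition forces that no $n$-tuple of distinct paths of $T$ is in $\mathcal N$.
\end{enumerate}
\end{lem}
\begin{proof}
Given $p=(F,B)$, take a density point of the set of tuples in $\dbra{F}$ that obey $p$, and restrict $p$ to long prefixes of its entries.
This gives weight $>1-\epsilon$ without changing the size $h$ of the stem. Two conditions with the same stem and weight $>1/2$ are compatible, so (i) holds.

If $\epsilon\leq(4h)^{-n}$, we can then replace each string in the stem by its two successors.
Indeed, there are at most $(2h)^n$ subtuples to check, and each fails with probability $<2^n\epsilon$. So $T$ is perfect.
Conditions in $G$ with long stems show that each member of $T^F$ is a limit of members of $B$, which gives (ii).

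For (iii) assume that $\mathcal N$ is closed under permutations of the coordinates. The conditions with a long stem and
$B\cap\mathcal N=\emptyset$ are dense, by inner regularity. Any $n$ distinct paths, in lexicographic order,
are transversal for all long stems in $G$, so (ii) applies.
\end{proof}

Since $\PP_n$ is ccc, a property which is forced by a dense set of conditions is forced by every condition.
The next lemma is the only place where $n<N$ is needed.

\begin{lem}\label{lem:thin}
Let $f:(\twome)^n\to E$ be Borel and $\epsilon>0$. There is a closed set $B_f$ of measure $>1-\epsilon$, on which $f$ is continuous,
such that each condition $(F,B)$ with $B\subseteq B_f$ forces that $f[T^F]$ is thin.
\end{lem}
\begin{proof}
Write $f=(f_1,\dots,f_N)$. For $A\subseteq[n]$ and $y\in(\twome)^{|A|}$ let $\lambda_{i,A,y}$ be the law of $f_i(x)$,
where $x_A=y$ and the other entries of $x$ are independent and uniform.
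By Lusin's theorem and countable additivity there are $\eta\in(0,1)$ and a closed $B_f$ of measure $>1-\epsilon$ on which $f$ is continuous and
\[
\textrm{for all $i,A$ and $x\in B_f$, the $\lambda_{i,A,x_A}$-mass of $f_i(x)$ is either $0$ or at least $\eta$.}
\]
Let $H(y)$ be the countable set of all atoms of the laws $\lambda_{i,A,y}$, and let $H_\eta(y)$ consist of those with mass $\geq\eta$
for one of these laws. Then $|H_\eta(y)|\leq N2^n/\eta$. Fix an integer $M>N4^n/\eta$.

For each $k$ and almost every $x\in(\twome)^k$, the following holds for all $i$ and $I,J\subseteq[k]$ with $|J|\leq|I|=n$:
\begin{equation}\label{eq:atoms}
\big(x_I\in B_f\ \wedge\ f_i(x_I)\in H(x_J)\big)\ \Rightarrow\ f_i(x_I)\in H_\eta(x_{I\cap J}).
\end{equation}
Indeed, given $x_J$ the law of $f_i(x_I)$ is $\lambda_{i,A,x_{I\cap J}}$, where $A$ marks the places of $I\cap J$ in $I$.
The members of $H(x_J)$ which are not atoms of this law form a null set for it.

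Fix such an $x$ and let $R:=\{f(x_I): x_I\in B_f\}$. We claim that $R$ contains no product $S_1\times\dots\times S_N$ of sets of size $M$.
Otherwise, for $v\in S_i$ let $s_i(v)$ be the intersection of all $I$ with $x_I\in B_f$ and $f_i(x_I)=v$.
We have $v\in H_\eta(x_I)$ for each such $I$, so repeated use of \eqref{eq:atoms} gives $v\in H_\eta(x_{s_i(v)})$. Hence:
\begin{itemize}
\item if $|J|\leq n$, fewer than $M$ of the $v\in S_i$ have $s_i(v)\subseteq J$
\item for any choice of $v_i\in S_i$ we have $|\bigcup_i s_i(v_i)|\leq n$, because $(v_1,\dots,v_N)$ is some $f(x_I)$.
\end{itemize}
So we can successively choose $v_i\in S_i$ with $s_i(v_i)\not\subseteq\bigcup_{j<i}s_j(v_j)$.
The union then has at least $N>n$ elements, a contradiction.

Call a product of $N$ sets of size $M$ an {\em $L$-grid} if the members of each factor have distinct $L$-bit prefixes.
Given $B\subseteq B_f$, $p'=(F',B')\leq(F,B)$ and $L$, choose $x\in\dbra{F'}$ which satisfies \eqref{eq:atoms}, obeys $p'$,
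and is a density point of the tuples that obey $p'$.
Let $R_\ell$ consist of the $f(y)$ such that $y\in B$ has the same $\ell$-bit prefixes as some $x_I\in B$.
These compact sets decrease to a subset of $R$. The $L$-grids form a compact space, so for large $\ell$ there is none in $R_\ell$.
The restriction of $p'$ to the $\ell$-bit prefixes of $x$ forces $f[T^F]\subseteq R_\ell$.
So $(F,B)$ forces that the closed set $f[T^F]$ contains no $L$-grid for any $L$, hence no box.
\end{proof}

\section{Large sets of colorings}\label{sec:large}
Null sets will be built from colorings, which take the role of the compressions in \cite{BZ}.
A {\em $d$-coloring} is a continuous $c:E\to\Int_d$, and we let $U_c:=c^{-1}(0)$.
For $m\geq1$ let $\CC_m$ be the countable set of $2^m$-colorings with $\mu(U_c)\leq 2^{1-m}$.
If $c_m\in\CC_m$ for each $m$, then $\limsup_m U_{c_m}$ is null. By the Baire category theorem:
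\begin{equation}\label{eq:portion}
\parbox{0.85\textwidth}{if a box $S$ misses $\limsup_m U_{c_m}$, there is a cube $D$ such that $S\cap D$ is a box which misses $U_{c_m}$ for all large $m$.}
\end{equation}
We need a sense in which a set of colorings looks uniformly random away from some thin sets.
Fix $d$ and a primitive $d$th root of unity $\theta$, and let $\chi(a):=\theta^a$.
\begin{itemize}
\item A {\em rank function} is a continuous $r:E\to\Nat$.
\item Its {\em cells} are the sets $\{e\in D: r(e)=L\}$, where $D$ is an $L$-cube. A cell is {\em active} if $L>0$.
\item A {\em $t$-form} is an expression $\gamma(c)=\sum_{j=1}^t a_jc(e_j)$, given by coefficients $a_j\in\Int_d$ and points $e_j\in E$.
\item It is {\em $r$-charged} if the coefficients of the points in some active cell have nonzero sum.
\end{itemize}

\begin{defi}\label{def:large}
A set $X$ of $d$-colorings is {\em large} if there are thin sets $K_0,K_1,\dots$ such that for each $t\geq1$
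some rank function $r$ and some finitely supported probability distribution $\nu$ on $X$ satisfy:
\begin{enumerate}[(i)]
\item $|\Ex_{c\sim\nu}\,\chi(\gamma(c))|\leq 1/t$ for each $r$-charged $t$-form $\gamma$
\item if $r(e)=L<t$ then $e\in K_L^{(t)}$.
\end{enumerate}
\end{defi}

Supersets of large sets are large. Thinness is a $\Pi^1_1$ property of the code of a closed set, so large sets remain large in generic extensions.

\begin{lem}\label{lem:hit}
Each $\CC_m$ is large. If $X$ is large, every box meets $U_c$ for some $c\in X$.
\end{lem}
\begin{proof}
For the first claim let $K_L=\emptyset$ and let $r$ be constant with value $t$. For $\ell\geq t$, color the $\ell$-cubes independently and uniformly.
A charged form has nonzero total coefficient on some $\ell$-cube, so $\Ex\,\chi(\gamma(c))=0$.
The probability of $c\in\CC_m$ tends to $1$ with $\ell$. So for large $\ell$, conditioning on this event gives the required $\nu$.

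For the second claim pick a point $e$ of the box outside $K_0$, and $t\geq d$ with $e\notin K_0^{(t)}$. Then $r(e)>0$, so
\[
\nu(\{c: c(e)=0\})=\frac1d\sum_{a\in\Int_d}\Ex_{c\sim\nu}\,\chi(a\,c(e))\geq\frac1d\Big(1-\frac{d-1}{t}\Big)>0.\qedhere
\]
\end{proof}

\section{Exchangeable arrays}\label{sec:arrays}
This section shows how to extract a condition from a limit of random conditions.

An {\em array} $W$ has countably many {\em sorts}. Each sort has an arity $s$ and provides a random variable,
with values in a compact metrizable space, for each index tuple in $\Int^s$.
A {\em subarray} is obtained by omitting sorts.
The array is {\em exchangeable} if its law is invariant under permutations of $\Int$, and hence under injections.

Below $I,J$ range over finite sets of positive integers. Let $W_J$ be the part of $W$ with all indices in $J\cup\Int_{\leq0}$,
relabeled by the increasing map $J\to[\,|J|\,]$. Given a family $\xi=(\xi_J)$, let $\xi_{\subseteq J}$ be $(\xi_{J'})_{J'\subseteq J}$, relabeled in the same way.

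\begin{lem}\label{lem:rep}
Let $Y$ be a subarray of an exchangeable array $W$, and let the $\xi_J$ be independent uniform reals, independent of $Y$.
There are Borel maps $g_s$ such that $(Y,(W_J)_J)$ has the same law as
\[
\big(Y,\ (g_{|J|}(Y_J,\xi_{\subseteq J}))_J\big).
\]
\end{lem}
\begin{proof}
Fix $J$. Let $\FF$ be generated by $Y$ and the variables whose indices omit some member of $J$.
Let $\FF'\subseteq\FF$ be generated by $Y_J$ and the $W_{J'}$ with $J'\subsetneq J$.
Given a bounded Borel function $\phi$ of finitely many variables in $W_J$, take a bijection $\Int\to J\cup\Int_{\leq0}$ which fixes $J$ and the indices in $\phi$.
It preserves the law, fixes $\phi$, and maps the generators of $\FF$ onto those of $\FF'$.
So $\Ex[\phi\mid\FF]$ and its projection $\Ex[\phi\mid\FF']$ have the same $L^2$-norm, and are equal.

Now list the sets $J$ so that each comes after its proper subsets.
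By the above, the law of $W_J$ given $Y$ and all earlier $W_{J'}$ is determined by $Y_J$ and $(W_{J'})_{J'\subsetneq J}$.
By exchangeability the corresponding kernel depends only on $|J|$.
Sampling each $W_J$ from this kernel by means of $\xi_J$ defines the $g_s$ by recursion on $s$.
\end{proof}

Fix a stem $F$, and suppose that we have random reals $z_j$ and random bits $b_I$ for $|I|=n$.
For each stem $F'$ of size $k$ which extends $F$, let
\begin{itemize}
\item $\II(F')$ consist of the $I\subseteq[k]$ of size $n$ such that the strings of $F'$ in places $I$ extend distinct strings of $F$
\item $\Ac(F')$ be the event that $z_{[k]}\in\dbra{F'}$ and $b_I=1$ for all $I\in\II(F')$.
\end{itemize}

\begin{lem}\label{lem:section}
Let the $z_j$, $j\geq1$, and the $\xi_J$ be independent uniform reals. For $|I|=n$ let
\[
b_I=\beta(z_I,\xi_{\subseteq I})\quad\textrm{and}\quad Q_I=g(z_I,\xi_{\subseteq I})
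\]
where $\beta,g$ are Borel maps into $\{0,1\}$ and a compact metric space respectively.
If $\delta>0$ and $\Pr(\Ac(F))>\delta\cdot\mu(\dbra{F})$, there are a condition $p=(F,B)$ of weight $>\delta$ and a Borel map $f$ on $(\twome)^n$ such that,
for all $p'=(F',B')\leq p$ and $\epsilon>0$, with positive probability:
\[
\textrm{$\Ac(F')$ holds, $z_{[\,|F'|\,]}$ obeys $p'$, and $Q_I$ is within $\epsilon$ of $f(z_I)$ for all $I\in\II(F')$.}
\]
\end{lem}
\begin{proof}
Let $h:=|F|$ and consider families of reals $\zeta=(\zeta_A)_{A\subseteq[h]}$.
For an $F$-transversal $n$-tuple $y$, let $A(y)\subseteq[h]$ mark the strings of $F$ that it extends.
Say that $y$ is {\em $\zeta$-regular} if, for $\xi$ uniform among the tuples with the same $s$-bit prefixes as $\zeta_{\subseteq A(y)}$,
\[
(\beta(y,\xi),g(y,\xi))\to\big(\beta(y,\zeta_{\subseteq A(y)}),g(y,\zeta_{\subseteq A(y)})\big)
\quad\textrm{in probability, as $s\to\infty$.}
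\]
By martingale convergence, each $y$ is $\zeta$-regular for almost all $\zeta$.
By Fubini's theorem we can fix $\zeta$ such that almost all $y$ are $\zeta$-regular and,
with probability $>\delta$, all $n$-subtuples $y$ of a uniform member of $\dbra{F}$ have $\beta(y,\zeta_{\subseteq A(y)})=1$.
Take a closed set $B$ of $\zeta$-regular $y$ with $\beta(y,\zeta_{\subseteq A(y)})=1$ such that $(F,B)$ has weight $>\delta$.
Let $f(y):=g(y,\zeta_{\subseteq A(y)})$ on $B$, and let $f$ be constant elsewhere.

Given $p'$ with $|F'|=k$, let $\iota:[k]\to[h]$ send the place of each string of $F'$ to the place of its prefix in $F$.
This map is nondecreasing. Condition on the following event of positive probability: $z_{[k]}\in\dbra{F'}$ obeys $p'$,
and $\xi_J$ has the same $s$-bit prefix as $\zeta_{\iota(J)}$ for each $J\subseteq[k]$ on which $\iota$ is injective.
For $I\in\II(F')$ we then have $z_I\in B$ and $A(z_I)=\iota(I)$.
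By regularity and dominated convergence, the conditional probability of the required event tends to $1$ with $s$.
\end{proof}

\section{Preservation of largeness}\label{sec:pres}
All results of \S\ref{sec:contr} rest on the following theorem.

\begin{thm}\label{thm:main}
Let $X$ be a large set of $d$-colorings and $\delta>0$. Let $p_c=(F,B_c)$, $c\in X$, be conditions of weight $\geq\delta$ with a common stem.
Then some condition forces that $X_G:=\{c\in X: p_c\in G\}$ is large.
\end{thm}

The plan is to sample finitely many paths and keep the colorings whose conditions they obey. This biases the colors in some cells.
We list the cells where a bias can appear, and eject the $n$-tuples whose obedience depends on late entries of the list.
The early entries are then covered by new thin sets.

\begin{proof}
Fix thin sets $K_L$ as in Definition \ref{def:large}, and witnesses $r_i,\nu_i$ for $t=i$. Transversal will mean $F$-transversal.

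{\bf Experiments.}
A {\em label} is $0$ or a fourth root of unity.
A {\em term} $\tau$ of arity $s$ is a sequence of Borel maps $\tau_i$ which assign a point of $E$ and a label to each member of $(\twome)^s$.
An {\em instance} is a pair $u=(\tau,\bar\jmath)$ with $\bar\jmath\in\Int^s$.
Given a countable set of terms, {\em experiment $i$} independently draws $c\sim\nu_i$ and uniform reals $z_j$ for $j\in\Int$.
For all instances $u=(\tau,\bar\jmath)$ and $u'$ it records:
\begin{enumerate}[(a)]
\item the $z_j$, the pair $(P_u,\Lambda_u):=\tau_i(z_{\bar\jmath})$, the rank $R_u:=r_i(P_u)$,
and the truth value of $u\sim u'$, which means that $P_u,P_{u'}$ are in the same $r_i$-cell
\item the color $C_u:=c(P_u)$
\item for each $\bar\jmath\in\Int^n$, the truth value $b_{\bar\jmath}$ of $z_{\bar\jmath}\in B_c$.
\end{enumerate}
We write $b_I$ when $\bar\jmath$ lists $I$ in increasing order.
With the ranks viewed in $\Nat\cup\{\infty\}$, the records form an exchangeable array in a compact zero-dimensional metrizable space.
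The records in (a) do not depend on $c$. Let $\Ex_c$ denote the average over $c\sim\nu_i$ with $z$ fixed.

We now choose the terms. A {\em query} consists of $t\geq1$, a vector $a\in\Int_d^t$, finite sets of instances
$\Gamma_1\subseteq\dots\subseteq\Gamma_t$, and a continuous function $w$ of finitely many records which takes finitely many values, all nonnegative rationals.
Given $i$ and $z$, it determines the rank function
\begin{equation}\label{eq:rank}
r'(e):=\max\big\{L\leq\min(t,r_i(e)) :\ L=0\textrm{ or the $r_i$-cell of $e$ contains no $P_u$ with $u\in\Gamma_L$}\big\}.
\end{equation}
Among the $r'$-charged $t$-forms with coefficients $a$, choose $\gamma$ for which $\Ex_c[w\cdot\chi(\gamma(c))]$ has the largest modulus.
Choose a label $\Lambda$ such that $\mathrm{Re}\big(\Lambda\cdot\Ex_c[w\cdot\chi(\gamma(c))]\big)$ is at least half of this modulus.
If there is no such form, take any $t$ points and $\Lambda=0$.
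For fixed $i$ only finitely many points of $E$ need to be considered, so these choices can be made Borel functions of the $z_j$
whose indices occur in the query. The points of $\gamma$, each with the label $\Lambda$, thus define $t$ terms and
instances $u_1,\dots,u_t$ with these indices. We call them the {\em answer} to the query.

Starting with no terms and adding answers $\omega$ times, we get a countable set of terms which contains the answers to all of its queries.
We use this set from now on.

{\bf The limit array.}
Along a subsequence, the laws of the experiments converge weakly to the law of an exchangeable array $W$.
In $W$ the $z_j$ are independent and uniform, and $\Pr(\Ac(F))\geq\delta\cdot\mu(\dbra{F})$.
Closed properties which hold in all experiments hold almost surely in $W$. In particular:
\begin{itemize}
\item $\sim$ is an equivalence relation, and $b_I=0$ unless $z_I$ is transversal
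\item if $u\sim u'$ then $R_u=R_{u'}$, and $P_u,P_{u'}$ are in the same $L$-cube for each finite $L\leq R_u$.
\end{itemize}
Let $Y$ be the subarray given by (a) and (b), and let $J(u)$ be the set of positive indices of $u$.

{\em Claim 1. Almost surely, if $u\sim u'$ then $u\sim u''$ for some $u''$ with $J(u'')=J(u)\cap J(u')$.}

We may assume that $J(u')\not\subseteq J(u)$. Replace the indices of $u'$ in $J(u')-J(u)$ by fresh negative indices,
in infinitely many disjoint ways, to get $u'_1,u'_2,\dots$, and let $u'_0:=u'$.
The events ``$u\sim u'_s$ for this $s$ only'' are disjoint, and have equal probability by exchangeability.
So they are null, and the case $s=0$ gives the claim.

{\em Claim 2. Let $v_u\in\Int_d$ be Borel functions of the records in (a) which, almost surely, are constant on $\sim$-classes and vanish when $R_u=0$.
Replacing each $C_u$ by $C_u+v_u$ preserves the law of $Y$.}

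Fix instances $u_1,\dots,u_t$ and coefficients $a_j$. Consider the clopen event that the $a_j$ have nonzero sum over some $\sim$-class of positive rank.
On this event, in experiment $i\geq t$, we have $|\Ex_c\,\chi(\sum_j a_jC_{u_j})|\leq1/i$.
Integrating against continuous functions of (a) and taking the limit, we see that in $W$ the conditional expectation of $\chi(\sum_j a_jC_{u_j})$
given (a) vanishes on this event. Outside the event $\sum_j a_jv_{u_j}=0$.
So the replacement changes no conditional Fourier coefficient of the colors, which proves the claim.

{\bf Shifts.}
The {\em pattern} of $u$ is the instance obtained by relabeling $J(u)$ increasingly as $[\,|J(u)|\,]$.
Enumerate the patterns, and let the {\em number} of $u$ be the place of its pattern in this list.
An instance is determined by its number and $J(u)$.
The {\em root} of $u$ is the first $u'\sim u$ with $J(u')\subseteq J(u)$, where instances are ordered by $|J(u')|$, then by number,
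and then lexicographically by $J(u')$.
By Claim 1, almost surely each class has a least set $J(u)$, so all of its members have the same root.

Say that $u$ is {\em $\alpha$-protected} if its root $u'$ has number $\leq\alpha$, $|J(u')|\leq n$, and $z_{J(u')}$ is transversal.
For an $L$-cube $D$ with $L\geq1$, let the {\em shift} $\Theta_{D,\alpha}$ transform $Y$ by
\[
\textrm{adding $1$ to $C_u$ whenever $P_u\in D$, $R_u\geq L$ and $u$ is not $\alpha$-protected.}
\]
Shifts fix the records in (a), commute, and have order dividing $d$. By Claim 2 they preserve the law of $Y$. Moreover:
\begin{enumerate}[(i)]
\item $(\Theta_{D,\alpha}Y)_I$ is a Borel function of $Y_I$, and this function depends on $I$ only through $|I|$
\item if $|I|=n$ and $z_I$ is transversal, each variable in $Y_I$ is fixed by $\Theta_{D,\alpha}$ for all large $\alpha$.
\end{enumerate}
By Lemma \ref{lem:rep} we may assume that $W$ is a function of $(Y,\xi)$ and that $b_I$ is a fixed Borel function of $(Y_I,\xi_{\subseteq I})$.
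Let the shifts act on $(Y,\xi)$ by fixing $\xi$. This action is measure-preserving.

{\bf Construction.}
We define thresholds $\alpha_1\leq\alpha_2\leq\cdots$ and bits $b_I=b^0_I\geq b^1_I\geq\cdots$ for $|I|=n$, by
\[
b^L_I:=\prod_{\Theta}b^{L-1}_I\circ\Theta
\]
where $\Theta$ ranges over the maps $\prod_D\Theta_{D,\alpha_L}^{s_D}$, with an exponent $s_D\in\Int_d$ for each $L$-cube $D$.
By (i), $b^L_I$ is a fixed Borel function of $(Y_I,\xi_{\subseteq I})$.

To choose $\alpha_L$, approximate $b^{L-1}_I$ in $L^1$ by a bounded function $\phi$ of $\xi_{\subseteq I}$ and finitely many variables of $Y_I$,
which vanishes unless $z_I$ is transversal. For fixed exponents, (ii) gives $\phi\circ\Theta\to\phi$ almost surely as $\alpha_L\to\infty$.
The error of the approximation is unchanged by the measure-preserving $\Theta$, and the number of choices of exponents does not depend on $\alpha_L$. So
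\[
\Pr(b^L_I\neq b^{L-1}_I)\to0\quad\textrm{as $\alpha_L\to\infty$.}
\]
Let $b^*_I:=\inf_L b^L_I$. We choose the $\alpha_L$ so large that the event $\Ac(F)$, defined with $b^*$ in place of $b$,
has probability $>(\delta/2)\cdot\mu(\dbra{F})$. Since shifts commute, $b^*_I$ is invariant under $\Theta_{D,\alpha_L}$ for every $L\geq1$ and $L$-cube $D$.

Next, apply Lemma \ref{lem:rep} to $Y$ and its subarray $(z_j)$. Merge the new uniform reals with the $\xi_J$, and merge $(z_j)_{j\leq0}$ with $\xi_\emptyset$.
Then $b^*_I$ and
\[
Q_I:=(P_u: J(u)\subseteq I),\quad\textrm{relabeled by the increasing map $I\to[n]$,}
\]
have the form required in Lemma \ref{lem:section}. That lemma gives a condition $p=(F,B)$ and Borel maps $f_u:(\twome)^n\to E$ for $J(u)\subseteq[n]$.
Using Lemma \ref{lem:thin} with summable errors, shrink $B$ so that each $f_u$ is continuous on $B$ and $p$ forces that each $f_u[T^F]$ is thin. Let
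\begin{align*}
Z_L&:=\bigcup\{f_u[T^F] : J(u)\subseteq[n]\textrm{ and $u$ has number}\leq\alpha_{L+1}\},\\
K'_L&:=K_L\cup Z_L\cup\bigcup_s\big(K_s\cap Z_L^{(s)}\big).
\end{align*}
The first union is finite and the clopen sets $Z_L^{(s)}$ decrease to $Z_L$, so $K'_L$ is closed. By \eqref{eq:baire}, $p$ forces that $K'_L$ is thin.

{\bf Verification.}
Fix $t\geq1$ and $p'=(F',B')\leq p$, and let $k:=|F'|$, $\II:=\II(F')$.
It suffices to find $r',\nu'$ and an extension of $p'$ which forces that they satisfy Definition \ref{def:large} for $X_G$, $(K'_L)$ and $t$.

For $J(u)\subseteq I$ let $u/I$ be the relabeling of $u$ by the increasing map $I\to[n]$. Let $O$ be the event that
\begin{itemize}
\item $z_{[k]}$ is in $\dbra{F'}$ and obeys $p'$
\item $P_u$ and $f_{u/I}(z_I)$ are in the same $t$-cube, whenever $I\in\II$, $J(u)\subseteq I$ and $u$ has number $\leq\alpha_t$.
\end{itemize}
By Lemma \ref{lem:section}, with positive probability $O$ holds and $b^*_I=1$ for all $I\in\II$.
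For $1\leq L\leq t$ there are finitely many possibilities for the set of $\alpha_L$-protected roots $u$ with $J(u)\subseteq[k]$.
Fix values $\Gamma_1\subseteq\dots\subseteq\Gamma_t$ for these sets so that the resulting subevent $\Omega$ has probability $\rho>0$.
Note that $\Omega$ is invariant under the shifts $\Theta_{D,\alpha_L}$, where $D$ is an $L$-cube.

Let $\FF$ be generated by the records with all indices $\leq k$, and fix a positive $\epsilon<\rho/(1+2td^t)$.
Choose a function $w$ of these records, of the kind allowed in a query, such that
\begin{equation}\label{eq:w}
\big\|w-\Ex[1_\Omega\mid\FF]\big\|_1<\epsilon.
\end{equation}
Since $b^*\leq b$, we may multiply $w$ by $\prod_{I\in\II}b_I$. So $w$ vanishes unless $b_I=1$ for all $I\in\II$.

For $a\in\Int_d^t$ let $u_1,\dots,u_t$, with common label $\Lambda$, answer the query $(t,a,(\Gamma_L),w)$. Their indices are $\leq k$. Set
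\[
\Psi_a:=\mathrm{Re}\Big(\Lambda\cdot\chi\big(\textstyle\sum_j a_jC_{u_j}\big)\Big).
\]

{\em Claim 3. In the limit array, $\Ex[1_\Omega\Psi_a]=0$.}

For an $L$-cube $D$ with $1\leq L\leq t$, let $v_D(u)$ be the truth value of
\[
P_u\in D\ \wedge\ R_u\geq L\ \wedge\ \forall u'\in\Gamma_L,\ u\not\sim u'
\]
and let $q_D:=\sum_j a_jv_D(u_j)$. In an experiment, $v_D(u)$ says that $P_u\in D$ and $r'(P_u)\geq L$, with $r'$ as in \eqref{eq:rank}.
So the sum of the coefficients over the $r'$-cell given by $D$ is $q_D-\sum_{D'}q_{D'}$, where $D'$ ranges over the $(L+1)$-cubes in $D$
and the second term is absent if $L=t$. Hence $\Lambda\neq0$ implies that some $q_D\neq0$.
This implication is a clopen property, so it holds almost surely in $W$.

On $\Omega$ the shift $\Theta_{D,\alpha_L}$ adds $v_D(u_j)$ to $C_{u_j}$, so it multiplies $\chi(\sum_j a_jC_{u_j})$ by $\chi(q_D)$.
Split $\Omega$ into finitely many invariant pieces according to the values of $\Lambda$ and the $q_D$.
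On a piece with $\Lambda\neq0$, a measure-preserving shift multiplies $\chi(\sum_j a_jC_{u_j})$ by a constant other than $1$,
so its integral over the piece is $0$. This proves the claim.

Since $\Omega\subseteq O$ and $O,\Psi_a$ are $\FF$-measurable, \eqref{eq:w} and Claim 3 give $\Ex[1_Ow]>\rho-\epsilon$ and $|\Ex[1_Ow\Psi_a]|<\epsilon$. So
\begin{equation}\label{eq:pos}
\Ex\Big[1_O\cdot w\cdot\Big(1-2t\sum_a\Psi_a\Big)\Big]>0.
\end{equation}
The event $O$ is a finite Boolean combination of clopen events and Borel events about $z_{[k]}$.
The latter have clopen approximations which work in all experiments at once, since the law of $z_{[k]}$ is fixed.
Hence \eqref{eq:pos} holds in some experiment $i\geq t$. In this experiment, for a set of $z$ of positive measure,
\begin{equation}\label{eq:good}
O\textrm{ holds}\quad\textrm{and}\quad\Ex_c[w]>2t\sum_a\Ex_c[w\Psi_a].
\end{equation}
By the definition of the answers, each $\Ex_c[w\Psi_a]$ is nonnegative, and is at least $\frac12|\Ex_c[w\cdot\chi(\gamma(c))]|$
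for every $r'$-charged $t$-form $\gamma$ with coefficients $a$. So for these $z$ the distribution
\[
\nu'(c):=w\cdot\nu_i(c)/\Ex_c[w]
\]
satisfies clause (i) of Definition \ref{def:large} with $r'$. Also $z_{[k]}$ obeys $p'$ and each $p_c$ with $\nu'(c)>0$.

There are finitely many possible supports of $\nu'$. So we can fix $z$ satisfying \eqref{eq:good} such that $z_{[k]}$ is a density point of the tuples
which obey $p'$ and each $p_c$ with $\nu'(c)>0$. For large $\ell$, let $p''$ be the restriction of these conditions to the $\ell$-bit prefixes of $z_1,\dots,z_k$.
It forces that $\nu'$ is supported on $X_G$.

Let $L<t$ and $u\in\Gamma_{L+1}$. The set $J(u)$ has size $\leq n$ and its places in $F'$ extend distinct strings of $F$, so $J(u)\subseteq I$ for some $I\in\II$.
The condition $p''$ forces that some member of $T^F\subseteq B$ has the same $\ell$-bit prefixes as $z_I\in B$.
Since $O$ holds and $f_{u/I}$ is continuous on $B$, if $\ell$ is large enough then $p''$ forces
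\begin{equation}\label{eq:near}
P_u\in Z_L^{(t)}\quad\textrm{for all $L<t$ and $u\in\Gamma_{L+1}$.}
\end{equation}
It remains to derive clause (ii). Suppose that $r'(e)=L<t$ and let $s:=r_i(e)\geq L$. If $s=L$ then $e\in K_L^{(i)}\subseteq K_L^{(t)}$.
Otherwise, by \eqref{eq:rank}, $e$ is in the same $s$-cube as some $P_u$ with $u\in\Gamma_{L+1}$. By \eqref{eq:near}:
\begin{itemize}
\item if $s\geq t$ then $e\in Z_L^{(t)}$
\item if $s<t$ then $e\in Z_L^{(s)}$ and $e\in K_s^{(t)}$, so the $t$-cube of $e$ meets $K_s\cap Z_L^{(s)}$.
\end{itemize}
In all cases the $t$-cube of $e$ meets $K'_L$, as required.
\end{proof}

\section{Generic extensions and cardinal invariants}\label{sec:sets}
Here we derive Theorems \ref{thm:ext} and \ref{thm:card}. Let $N:=n+1$, and let forcing have its usual meaning.
Each perfect set has $N$ disjoint perfect subsets, so its $N$-tuples of distinct members include a box.
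By Lemma \ref{lem:basic}, the generic tree of $\PP_n$ is perfect and $n$-wise random over $V$. So Theorem \ref{thm:ext} reduces to:

\begin{thm}
In every $\PP_n$-generic extension of $V$, each box meets a null set coded in $V$.
\end{thm}
\begin{proof}
Suppose that $p$ forces $\dot S$ to be a box which misses all such sets. Say that $p'\leq p$ {\em shields} a cube $D$ from $c$
if it forces that $\dot S\cap D$ is a box which misses $U_c$.

Given $m$, a cube $D$, a stem $F$ and a rational $\delta>0$, there is $c\in\CC_m$ from which $D$ is not shielded by any condition with stem $F$ and weight $\geq\delta$.
Otherwise we could choose such a condition $p_c$ for each $c\in X:=\CC_m$.
Theorem \ref{thm:main} would give a generic $G$ for which $X_G$ is large and a box misses $U_c$ for all $c\in X_G$.
This contradicts Lemma \ref{lem:hit} in $V[G]$.

List the triples $(D,F,\delta)$ so that each occurs infinitely often, and choose $c_m\in\CC_m$ as above for the $m$th triple.
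The null set $\limsup_m U_{c_m}$ is coded in $V$. So by \eqref{eq:portion}, some $p'\leq p$ shields some cube from $c_m$ for all large $m$.
This contradicts the choice of the $c_m$.
\end{proof}

For Theorem \ref{thm:card}, assume CH and list in type $\omega_1$ all sequences $(X_m)$ with $X_m\subseteq\CC_m$ in which only finitely many sets are large.
Each $\CC_m$ is large. So for $\alpha<\omega_1$ we can choose $c^\alpha_m\in\CC_m$ such that,
for each of the first $\alpha$ sequences, $c^\alpha_m\notin X_m$ for infinitely many $m$.
For $A\subseteq\omega_1$ let $X_m(A):=\{c^\alpha_m:\alpha\in A\}$. If $A$ is uncountable, $(X_m(A))$ cannot be on our list. That is:
\begin{equation}\label{eq:unb}
\textrm{for each uncountable $A\subseteq\omega_1$, the set $X_m(A)$ is large for infinitely many $m$.}
\end{equation}

\begin{lem}\label{lem:iter}
Finite support iterations of $\PP_n$ preserve \eqref{eq:unb}.
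\end{lem}
\begin{proof}
We argue by induction on the length, with $\PP_n$ interpreted in each intermediate model.

At a successor step, suppose that $p\in\PP_n$ forces that $\dot A$ is uncountable and $X_m(\dot A)$ is not large for any $m\geq m_0$.
For uncountably many $\alpha$ there is $p^\alpha\leq p$ forcing $\alpha\in\dot A$.
On an uncountable set $A'$ of these, the $p^\alpha$ share a stem and have weight at least some $\delta>0$.
By \eqref{eq:unb} there is $m\geq m_0$ such that $X:=X_m(A')$ is large.
For $c\in X$ let $p_c$ be some $p^\alpha$ with $\alpha\in A'$ and $c^\alpha_m=c$.
By Theorem \ref{thm:main}, $X_G$ is large for some generic $G$.
Then $X_G\neq\emptyset$, so $p\in G$. Also $X_G\subseteq X_m(A)$, a contradiction.

At a limit of countable cofinality, each uncountable $A\subseteq\omega_1$ has an uncountable subset in an earlier model.
At a limit of uncountable cofinality, the sequence $(X_m(A))$ is coded by a real, so it lies in an earlier model.
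So does the set $A':=\{\alpha:\forall m,\ c^\alpha_m\in X_m(A)\}\supseteq A$, and $X_m(A')=X_m(A)$.
In both cases the induction hypothesis applies, as large sets remain large in extensions.
\end{proof}

We can now complete the proof of Theorem \ref{thm:card}. Iterate $\PP_n$ for $\kappa$ steps with finite support.
Any family of fewer than $\kappa$ null Borel sets has all of its codes in one intermediate model, and the next generic tree avoids them by Lemma \ref{lem:basic}.
So $\wcov_n\geq\kappa$.

Suppose that a box $S$ in the final model misses each of the null sets $\limsup_m U_{c^\alpha_m}$, $\alpha<\omega_1$.
By \eqref{eq:portion} there are a cube $D$, a number $m_0$ and an uncountable $A$ such that $S\cap D$ is a box which misses $U_c$
for all $m\geq m_0$ and $c\in X_m(A)$. This contradicts Lemmas \ref{lem:iter} and \ref{lem:hit}. So $\wcov_{n+1}=\aleph_1$.

\begin{rem}
The hypothesis considered in \cite{Dr} is that there is a perfect set of random reals over $\mathbf L[x]$ for every real $x$.
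It holds after the above iteration of $\PP_1$ over the constructible universe $\mathbf L$.
So it does not imply that some perfect set is $2$-wise random, even over $\mathbf L$.
\end{rem}

\section{Oracles and \texorpdfstring{$\omega$}{omega}-models}
We turn to Theorems \ref{thm:deg} and \ref{thm:rm}, where the null set has to be effective.
Code colorings, with their moduli, by natural numbers, and fix an effective list of the c.e.\ sets in which each occurs infinitely often.
Let $c_m$ be the first member of $\CC_m$ to appear in the $m$th set, if there is one. The sets
\[
V^N_j:=\bigcup\{U_{c_m}: m\geq j+2\textrm{ and $c_m$ is defined}\}
\]
form a Martin-L\"of test of dimension $N$, uniformly in $N$.

\begin{defi}
A set $\UU$ of colorings is {\em unavoidable} if $\CC_m-\UU$ is not large for any $m$.
An oracle $A$ is {\em $N$-safe} if each unavoidable $A$-c.e.\ set contains $c_m$ for infinitely many $m$.
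\end{defi}

An unavoidable set meets each $\CC_m$, so the empty oracle is $N$-safe.

\begin{lem}\label{lem:safe}
If $A$ is $N$-safe, each $A$-computable perfect tree has an $A$-computable $N$-tuple of distinct paths in $\bigcap_j V^N_j$.
\end{lem}
\begin{proof}
Let $S$ be the box formed by the paths above $N$ incomparable nodes. For each cube $D$ that meets $S$,
the set $\{c: U_c\cap S\cap D\neq\emptyset\}$ is $A$-computable, and it is unavoidable by Lemma \ref{lem:hit}.
So it contains infinitely many $c_m$, and each $V^N_j$ is dense in $S$.
Hence $A$ can search for shrinking nested cubes $D_j\subseteq V^N_j$ that meet $S$. Their common point is the required tuple.
\end{proof}

As in \cite{BZ}, we compress when doing so would eject too many oracles.

\begin{lem}\label{lem:keep}
If $n<N$ and $A$ is $N$-safe, every condition of $\PP_n$ forces that $A\oplus T$ is $N$-safe.
\end{lem}
\begin{proof}
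Fix $m_0$ and a machine which enumerates a set $\Phi^{A\oplus T}$ from the oracle $A\oplus T$.
Say that a stem {\em enumerates} $c$ if the machine does so using $A$ and only the levels of the tree that the stem determines.
Let $p=(F,B)$ have weight $>0.9$. By Lemma \ref{lem:basic} it suffices to find an extension of $p$ which
\begin{itemize}
\item has a stem that enumerates some $c_m$ with $m>m_0$, or
\item forces that $\Phi^{A\oplus T}$ is not unavoidable.
\end{itemize}
Consider exchangeable arrays of independent uniform reals $z_j$ and bits $b_{\bar\jmath}$, $\bar\jmath\in\Int^n$.
Say that such an array {\em escapes} $c$ if
\[
\Pr(\Ac(F))\geq0.9\cdot\mu(\dbra{F})\quad\textrm{and}\quad
\Pr(\Ac(F'))=0\textrm{ for each $F'$ which extends $F$ and enumerates $c$.}
\]
The laws of the arrays that escape $c$ are defined by rational linear constraints on the probabilities of clopen events,
and $A$ enumerates these constraints uniformly in $c$. By compactness, if there is no such law then finitely many of the constraints are inconsistent.
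So the set $\UU$ of colorings which no array escapes is $A$-c.e.

Suppose that $c_m\in\UU$ for some $m>m_0$. The array in which $b_{\bar\jmath}$ is the truth value of $z_{\bar\jmath}\in B$ does not escape $c_m$.
So it gives positive probability to $\Ac(F')$ for some $F'$ that enumerates $c_m$, and we restrict $p$ to $F'$.

Otherwise, as $A$ is $N$-safe, $X:=\CC_m-\UU$ is large for some $m$. For each $c\in X$ take an array that escapes $c$.
Apply Lemma \ref{lem:rep} to it and its subarray $(z_j)$, merging $(z_j)_{j\leq0}$ with $\xi_\emptyset$.
Lemma \ref{lem:section}, with $g$ constant, gives a condition $(F,B_c)$ of weight $>0.8$ with no extension whose stem enumerates $c$.
So $p_c:=(F,B\cap B_c)\leq p$ has weight $>0.7$ and forces $c\notin\Phi^{A\oplus T}$.
By Theorem \ref{thm:main} some $p^*$ forces that $X_G$ is large, and hence that $\Phi^{A\oplus T}$ is not unavoidable.
Large sets are nonempty, so $p^*$ is compatible with some $p_c$, and hence with $p$.
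\end{proof}

Now fix $n$ and let $A_0:=\emptyset$. Given an $(n+1)$-safe $A_{s-1}$, Lemmas \ref{lem:basic} and \ref{lem:keep} give a perfect tree $T_s$ such that
\begin{itemize}
\item all $n$-tuples of distinct paths of $T_s$ are Martin-L\"of random relative to $A_{s-1}$
\item $A_s:=A_{s-1}\oplus T_s$ is $(n+1)$-safe.
\end{itemize}
By Lemma \ref{lem:safe} the tree $T_1$ proves Theorem \ref{thm:deg}.
The sets computable from some $A_s$ form an $\omega$-model of $\RCA+\Myc_n$.
By the same lemma $\Myc_{n+1}$ fails in it for the test $(V^{n+1}_j)$, with the offending paths inside the model.

For the second part of Theorem \ref{thm:rm}, obtain $T_s$ from $\PP_s$ instead, meeting the dense sets of Lemma \ref{lem:keep} for all $N>s$.
By induction $A_s$ is $N$-safe for all $N>s$. The tree $T_s$ is $n$-wise random relative to $A_{s-1}$ for each $n\leq s$, so the resulting model satisfies every $\Myc_n$.
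A perfect tree in it is computable from some $A_s$ with $s\geq1$, and so fails the test $(V^{s+1}_j)$.
Hence $\Myc$ fails for the computable sequence of these tests.

\section{Conclusion}
Mycielski's theorem for measure gains strength with every dimension.
The reason is that a generic tree protects from null sets only what its $n$-tuples of paths account for,
and this never includes a product of $n+1$ perfect sets.
One preservation theorem expresses this for generic extensions, cardinal invariants, Turing degrees and $\omega$-models.

Each of our iterations produces one drop in the sequence of weak covering numbers. This leaves:
\[
\textrm{{\em Question.} Is $\wcov_3<\wcov_2<\wcov_1$ consistent with ZFC?}
\]
The usual approach would mix $\PP_1$ with small subforcings of $\PP_2$.
Theorem \ref{thm:main} does not apply to these, since the condition that it produces may lie outside the subforcing.

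\end{document}
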